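\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\torus}{E^{\star}}
\newcommand{\Qb}{\bar{Q}}
\newcommand{\bh}{\hat{\beta}}
\newcommand{\len}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}

\begin{document}
\title[A short proof of Schmith\"usen's theorem]{A short proof of Schmith\"usen's theorem on the Veech group of an origami}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14H30, 20E05, 20F28, 32G15}
\keywords{Origami, Veech groups, Nielsen reduction}

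\begin{abstract}
Schmith\"usen showed that the Veech group of an origami is the image in
$\SL_2(\ZZ)$ of the stabilizer of its fundamental group in $\Aut^+(F_2)$.
We give a short proof that assumes only basic facts on coverings and reduced
words. The main step is to give the two generators of $F_2$ the lengths $1$
and $\sqrt2$. Nielsen's isomorphism $\Out(F_2)\cong\GL_2(\ZZ)$, on which the
original proof rests, is obtained as a corollary.
\end{abstract}
\maketitle

\section{Origamis and the free group of rank two}\label{intro}

An origami is a connected surface assembled from finitely many unit squares,
whose sides are matched in pairs by translations. With the corners removed,
it covers the once punctured torus and so determines a subgroup $H$ of the
free group $F_2$. The derivatives of its orientation preserving affine
diffeomorphisms form its Veech group. Schmith\"usen \cite[Proposition~1]{s}
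described this group in terms of the automorphisms of $F_2$ that preserve
$H$, and built an algorithm on the description.

The proof in \cite{s} passes to the universal covering, studies its
developing map, and identifies its affine group with $\Aut^+(F_2)$ by
comparing two exact sequences; see also \cite[Theorem~B]{hs} and
\cite[\S2.2]{k}. The shortest argument known to us is the one outlined in
\cite[\S2.2]{w}, where the covering map is composed with a linear map of the
torus. In both arguments the real difficulty is to get from an abstract
automorphism of $F_2$ to a map of a surface. Both settle it by quoting
Nielsen's theorem $\Out(F_2)\cong\GL_2(\ZZ)$ \cite{n1}. The standard proof of
that theorem has two stages. First, generators of $\Aut(F_2)$ are found by
Nielsen's cancellation method. This needs, besides word length, a
lexicographic ordering of half words to deal with the case in which exactly
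half of a word cancels \cite[I.2.2]{ls}. (One can instead develop the theory
of Stallings folds, as in \cite{m}.) Second, the kernel of
$\Aut(F_2)\to\GL_2(\ZZ)$ is computed from a presentation of $\GL_2(\ZZ)$
\cite[I.4.5]{ls}.

Here we prove Schmith\"usen's theorem with this difficulty included. The
simplification comes from a parity observation: if the two letters have
lengths $1$ and $\sqrt2$, then no member of a basis of $F_2$ can be cut into
two halves of equal length. The troublesome case of the first stage therefore
never occurs. The second stage is left out altogether. Section
\ref{basic} contains the proof. Section \ref{last} gives two examples and
says which ideas are borrowed.

\section{The Veech group as the image of a stabilizer}\label{basic}

Let $F_2$ be free on $x$ and $y$, and let $\bh:\Aut(F_2)\to\GL_2(\ZZ)$ be the
action on the abelianization. Thus the two columns of $\bh(\gamma)$ list the
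exponent sums of $\gamma(x)$ and of $\gamma(y)$. The orientation preserving
automorphisms are those in $\Aut^+(F_2):=\bh^{-1}(\SL_2(\ZZ))$.

\begin{prop}[Schmith\"usen]\label{main}
For an origami $O$ with associated subgroup $H\subseteq F_2$, write
$\Aff^+(H)$ for the group of all $\gamma\in\Aut^+(F_2)$ with $\gamma(H)=H$.
The Veech group of $O$ is
\[\Gamma(O)=\bh(\Aff^+(H))\subseteq\SL_2(\ZZ).\]
\end{prop}

Besides the lifting of paths, we use one standard fact about coverings
\cite[Proposition~1.37]{h}:
\begin{itemize}
\item[(C)] Two connected pointed coverings $p_i:(X_i,Q_i)\to(Y,R)$, $i=1,2$,
of a connected surface admit a homeomorphism $f:(X_1,Q_1)\to(X_2,Q_2)$ with
$p_2\circ f=p_1$ if and only if
$p_{1*}\pi_1(X_1,Q_1)=p_{2*}\pi_1(X_2,Q_2)$.
\end{itemize}

\subsection{Coverings of the torus and their affine maps}\label{settings}

Let $\torus:=(\RR^2-\ZZ^2)/\ZZ^2$, with base point $\Qb:=(\frac12,\frac12)$.
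The group $\GL_2(\ZZ)$ acts linearly on $\torus$. Let $x$ and $y$ be the
loops $\Qb+(t,0)$ and $\Qb+(0,t)$, $0\le t\le1$. Their union is a deformation
retract of $\torus$, so $\pi_1(\torus,\Qb)=F_2$. Paths are multiplied from
left to right.

\begin{defn}
An \emph{origami} $O$ is a finite connected covering $p:X\to\torus$. Its
\emph{associated subgroup} is $H:=p_*\pi_1(X,Q)$, where $Q$ is any chosen
point over $\Qb$. The local lifts of $p$ to $\RR^2$ serve as charts of $X$. A
diffeomorphism of $X$ is \emph{affine with derivative $A$} if in these charts
it is locally of the form $z\mapsto Az+\mathrm{const}$. The \emph{Veech
group} $\Gamma(O)$ consists of the derivatives of the orientation preserving
affine diffeomorphisms.
\end{defn}

Under the usual identification of $F_2$ with the deck group of the universal
covering, $H$ is the group $\mathrm{Gal}(\tilde X/X)$ used in \cite{s}.

\begin{lem}\label{descent}
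A homeomorphism $f$ of $X$ is an affine diffeomorphism with derivative $A$ if
and only if $A\in\GL_2(\ZZ)$ and $p\circ f=A\circ p$.
\end{lem}

\begin{proof}
The condition is sufficient by the definition of the charts. Conversely, let
$f$ be affine with derivative $A$. Take $z\in X$ such that $p(z)$ is
represented by some $a\in(0,1)^2$, and let $b\in\RR^2$ represent $p(f(z))$.
For each corner $e\in\{0,1\}^2$, the segment $a+t(e-a)$, $0\le t<1$, lifts to
a path from $z$ that has no limit in $X$. The image of this path under $f$
has no limit either, and it is a lift of $b+tA(e-a)$. Hence
\[b+A(e-a)\in\ZZ^2,\]
since otherwise the closed segment would lift. Taking $e=0$ gives
$b\equiv Aa$ modulo $\ZZ^2$. Taking $e=(1,0)$ and $e=(0,1)$ then shows that
$A$ is integral. So is $A^{-1}$, the derivative of $f^{-1}$. Finally,
$p(f(z))=Ap(z)$ holds for a dense set of points $z$, and therefore for all.
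\end{proof}

\subsection{Shortening a basis of $F_2$}\label{shorten}

We identify $\gamma\in\Aut(F_2)$ with the basis $(\gamma(x),\gamma(y))$. The
following statement is due to Nielsen \cite{n1}.

\begin{lem}\label{generation}
The automorphisms $\sigma=(y,x)$, $\iota=(x^{-1},y)$ and $\tau=(x,xy)$
generate $\Aut(F_2)$.
\end{lem}

\begin{proof}
If a reduced word $w$ has $m$ letters $x^{\pm1}$ and $n$ letters $y^{\pm1}$,
put
\[\len{w}:=m+n\sqrt2 .\]
Picture $w$ as an interval of this length, subdivided into its letters. If
$w$ can be cut between letters into halves of equal length, then the halves
have the same $m$ and the same $n$, since $\sqrt2$ is irrational. Both
exponent sums of $w$ are then even. For a member of a basis this is
impossible, because its exponent sums form a column of a matrix in
$\GL_2(\ZZ)$. So the midpoint of a member of a basis lies in the interior of
a letter, which we call its \emph{middle letter}.

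Let $G:=\langle\sigma,\iota,\tau\rangle$. In a given coset $\gamma G$ choose
$(u,v)$ with $\len u+\len v$ minimal; this is possible because only finitely
many words lie below a given length. Composing on the right with $\sigma$,
$\iota$, $\tau$ turns any basis $(a,b)$ into $(b,a)$, $(a^{-1},b)$, $(a,ab)$.
Put $B:=\{u^{\pm1},v^{\pm1}\}$. We claim that
\begin{equation}\label{ineq}
\len{ab}\ge\max(\len a,\len b)\qquad\text{for all }a,b\in B\text{ with }ab\neq1.
\end{equation}
If $a\ne b$, then $\gamma G$ contains $(a,b)$ and $(b^{-1},a^{-1})$, hence
also $(a,ab)$ and $(b^{-1},(ab)^{-1})$, and \eqref{ineq} follows from
minimality. If $a=b$, write the reduced word $a$ as $srs^{-1}$ with $r$
cyclically reduced. Then $a^2$ is the longer reduced word $sr^2s^{-1}$.

The pieces of $a$ and $b$ that cancel in $ab$ each have length
$\frac12(\len a+\len b-\len{ab})$. By \eqref{ineq} this is at most half of
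$\len a$ and at most half of $\len b$, so the cancellation stops before it
removes either middle letter. Consequently, in a product $a_1\cdots a_k$ with
all $a_i\in B$ and $a_ia_{i+1}\ne1$, all $k$ middle letters survive. The
one-letter words $x$ and $y$ are such products, since $u$ and $v$ generate
$F_2$. Thus $x,y\in B$. It follows that $\gamma G$ contains the identity
$(x,y)$, that is, $\gamma\in G$.
\end{proof}

\subsection{Which automorphisms come from the torus?}\label{realize}

\begin{notation}
For $A\in\GL_2(\ZZ)$ and a path $c$ in $\torus$ from $\Qb$ to $A\Qb$, define
$\gamma_{A,c}\in\Aut(F_2)$ on loops $w$ at $\Qb$ by
\[\gamma_{A,c}(w):=c\cdot A(w)\cdot c^{-1}.\]
\end{notation}

\begin{lem}\label{linear}
For each $A\in\GL_2(\ZZ)$, the automorphisms $\gamma$ with $\bh(\gamma)=A$
are exactly the $\gamma_{A,c}$.
\end{lem}

\begin{proof}
The exponent sums of a loop form the displacement vector of its lift to
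$\RR^2$. Hence $\bh(\gamma_{A,c})=A$, and it remains to show that every
automorphism has the form $\gamma_{A,c}$ for some $A$ and $c$. Those of this
form make up a subgroup, because
\[\gamma_{A,c}\circ\gamma_{A',c'}=\gamma_{AA',\,c\cdot A(c')}
\qquad\text{and}\qquad
\gamma_{A,c}^{-1}=\gamma_{A^{-1},\,A^{-1}(c^{-1})}.\]
By Lemma \ref{generation} we need only find $\sigma$, $\iota$ and $\tau$ in
this subgroup.

The matrices $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}-1&0\\0&1\end{smallmatrix}\right)$ fix $\Qb$. With
$c$ constant they give $\sigma$ and $\iota$. For
$T:=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, let $c$ be the
horizontal segment from $\Qb$ to $T\Qb=(1,\frac12)$. The loop
$c\cdot T(x)\cdot c^{-1}$ stays on the circle $x$ and winds once around it,
so $\gamma_{T,c}(x)=x$. The loops $c\cdot T(y)\cdot c^{-1}$ and $xy$ lift to
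the polygonal paths
\[(\tfrac12,\tfrac12)\to(1,\tfrac12)\to(2,\tfrac32)\to(\tfrac32,\tfrac32)
\qquad\text{and}\qquad
(\tfrac12,\tfrac12)\to(\tfrac32,\tfrac12)\to(\tfrac32,\tfrac32).\]
These differ by two triangles with common vertex $(\frac32,1)$, and neither
triangle contains a lattice point. So $\gamma_{T,c}(y)=xy$ and
$\gamma_{T,c}=\tau$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
By Lemma \ref{descent}, $\Gamma(O)$ consists of those $A\in\SL_2(\ZZ)$ for
which some homeomorphism $f$ of $X$ satisfies $p\circ f=A\circ p$. Such an
$f$ sends $Q$ to a point over $A\Qb$. As $X$ is connected, the points over
$A\Qb$ are the end points $Q_c$ of the lifts, starting at $Q$, of the paths
$c$ from $\Qb$ to $A\Qb$. The pointed coverings
\[A\circ p:(X,Q)\to(\torus,A\Qb)\qquad\text{and}\qquad
p:(X,Q_c)\to(\torus,A\Qb)\]
have the subgroups $A(H)$ and $c^{-1}Hc$. So for $A\in\SL_2(\ZZ)$, fact (C)
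and Lemma \ref{linear} give
\begin{align*}
A\in\Gamma(O)
&\iff A(H)=c^{-1}Hc\ \text{ for some }c\\
&\iff \gamma_{A,c}(H)=H\ \text{ for some }c\\
&\iff A\in\bh(\Aff^+(H)).\qedhere
\end{align*}
\end{proof}

In \cite{s} the map $\bh$ is introduced as the projection
$\Aut^+(F_2)\to\Out^+(F_2)\cong\SL_2(\ZZ)$. This identification now follows
at once. So does the finiteness of the index of $\Gamma(O)$, which is due to
Gutkin and Judge \cite{gj} and makes the algorithm of \cite{s} terminate.

\begin{cor}\label{cor}\leavevmode
\begin{enumerate}
\item $\bh$ induces isomorphisms $\Out(F_2)\cong\GL_2(\ZZ)$ and
$\Out^+(F_2)\cong\SL_2(\ZZ)$.
\item For $\gamma\in\Aut^+(F_2)$, the matrix $\bh(\gamma)$ lies in
$\Gamma(O)$ if and only if $\gamma(H)$ is conjugate to $H$.
\item $\Gamma(O)$ has finite index in $\SL_2(\ZZ)$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) By Lemma \ref{linear}, $\bh$ is onto and its kernel consists of the
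$\gamma_{I,c}$. Here $c$ is a loop, so these are the inner automorphisms.

(2) Combine (1) with Proposition \ref{main}.

(3) We argue as in Corollary~2.9 of the journal version of \cite{s}. The
group $F_2$ has only finitely many subgroups of the same index as $H$. Hence
$\Aff^+(H)$ has finite index in $\Aut^+(F_2)$, and we apply $\bh$.
\end{proof}

\section{Examples and remarks}\label{last}

\subsection{Middle letters}

Consider the basis $(xy,\,xyx)$. For ordinary word length the midpoint of
$xy$ falls between its two letters. For $\len{\cdot}$ it falls inside $y$. In
the product $(xy)^{-1}\cdot xyx=x$ the middle letter of the first factor
cancels, so replacing the second factor by the product gives a shorter basis,
$(y^{-1}x^{-1},\,x)$. In $y^{-1}x^{-1}\cdot x=y^{-1}$ the middle letter of
the second factor cancels, so we replace the first and reach $(y^{-1},x)$.

\subsection{The origami $L(2,3)$}

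For the running example of \cite{s}, the letters $x$ and $y$ permute the four
cosets of $H$ as $(2\,3\,4)$ and $(1\,2)$. Since $x^3$ acts trivially,
composing this action with $\tau^3=(x,x^3y)$ does not change it. Thus
$\tau^3(H)=H$ and $T^3\in\Gamma(L(2,3))$. On the other hand, $y$ acts as a
transposition and $\tau(y)=xy$ as a $4$-cycle. So $\tau(H)$ is not conjugate
to $H$, and $T\notin\Gamma(L(2,3))$. Both facts agree with the computation in
\cite{s}.

\subsection{Remarks}

The proof of Proposition \ref{main} nowhere uses that $p$ is finite, so it
holds for every subgroup $H$ of $F_2$. It also holds with $\Aut(F_2)$ and
$\GL_2(\ZZ)$ if orientation reversing maps are allowed.

Lemma \ref{descent} is proved in \cite[\S2.1]{s} by means of the developing
map. The reason behind it is the same here: affine maps respect punctures.
The comparison of $p$ with $A\circ p$ is standard \cite[\S2.2]{w}, and so is
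the correspondence between elementary Nielsen transformations and shears and
reflections of an origami; see for instance \cite{z}.

In Lemma \ref{generation}, the plan of minimizing length and showing that a
part of each factor survives is Nielsen's \cite[I.2]{ls}. Lyndon \cite{ly}
carried such arguments over to abstract length functions. What we add is the
choice of rationally independent lengths, together with the remark that a
member of a basis is nonzero in the abelianization modulo $2$. We know of no
earlier use of this device. It is tailored to bases and does not replace
Nielsen's method for arbitrary subgroups, whose generators, such as $x^2$,
may well split into equal halves.

\end{document}
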